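\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{An elementary route to short monochromatic odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H os and Graham asked for the least $L(k)$ such that $K_{2^k+1}$, however its edges are coloured with $k$ colours, has a monochromatic odd cycle of length at most $L(k)$. Janzer and Yip proved that $L(k)=O(k^{3/2}2^{k/2})$ using the Lov\'asz theta function and Chebyshev polynomials. We give a one-page proof that uses only breadth-first search and the pigeonhole principle, and yields the stronger bound $L(k)=O(k2^{k/2})$. A second, independent short argument recovers their bound for larger complete graphs, with the same constant.
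\end{abstract}

\section{Introduction}

The Ramsey theory of odd cycles depends strongly on how the length of the cycle compares with the number $k$ of colours. For fixed $k$ and large $\ell$, Jenssen and Skokan \cite{JS} showed that the Ramsey number $R_k(C_{2\ell+1})$ equals $2^k\ell+1$. For fixed $\ell$, on the other hand, it grows superexponentially in $k$; see \cite{Steiner}.

This note concerns the smallest complete graph in which some monochromatic odd cycle is forced. If all $k$ colour classes are bipartite, then recording the side of a vertex in each bipartition labels the vertices by distinct elements of $\{0,1\}^k$. So a monochromatic odd cycle appears once there are $2^k+1$ vertices, although this argument says nothing about its length.

\begin{problem}[Erd\H os and Graham \cite{EG}]
Let $L(k)$ be the maximum, over all $k$-edge-colourings of $K_{2^k+1}$, of the length of a shortest monochromatic odd cycle. How fast does $L(k)$ grow?
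\end{problem}

Day and Johnson \cite{DJ} constructed colourings showing that $L(k)\geq 2^{\Omega(\sqrt{\log k})}$, and Gir\~ao and Hunter \cite{GH} proved by a combinatorial argument that $L(k)\leq 2^k/k^{1-o(1)}$. Janzer and Yip then halved the exponent.

\begin{theorem}[Janzer and Yip \cite{JY}] \label{thm:JY}
$L(k)=O(k^{3/2}2^{k/2})$.
\end{theorem}

Their proof uses the submultiplicativity of the Lov\'asz theta function, its dual description as a largest eigenvalue \cite{Lovasz}, and a trace estimate involving Chebyshev polynomials. Luo and Xu \cite{LX} extended the theorem to higher chromatic numbers with the same tools. An elementary weighting argument of Axenovich, Cames van Batenburg, Janzer, Michel and Rundstr\"om \cite{ACJMR} does better than the algebraic method when there are substantially more than $2^k$ vertices, but gives no nontrivial bound on $L(k)$. We know of no earlier combinatorial proof of Theorem \ref{thm:JY}.

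Our main purpose is to give such a proof. It also saves a factor of order $\sqrt{k}$.

\begin{theorem} \label{thm:main}
For every $k\geq 1$, we have $L(k)\leq 12k\sqrt{2^k+1}+3$.
\end{theorem}

Janzer and Yip also proved the following version for larger complete graphs. It is not needed for Theorem \ref{thm:main}, but we give it a short proof too, in which one explicit matrix replaces the duality theorem, the eigenvalue estimates and the Chebyshev polynomials.

\begin{theorem}[Janzer and Yip \cite{JY}] \label{thm:general}
If $n=(1+\delta)2^k$ is an integer, where $0<\delta\leq 1$, then any $k$-edge-colouring of $K_n$ has a monochromatic odd cycle of length at most $4k^{3/2}\delta^{-1/2}$.
\end{theorem}

\subsection{Proof overview}

A graph without short odd cycles becomes bipartite after a few vertices are removed \cite{GKL}. Like Gir\~ao and Hunter \cite{GH}, we find such a set $S_i$ for each colour $i$ by growing balls. With only $2^k+1$ vertices, the labelling argument above cannot afford to lose even one of them. The new point is that it does not have to, provided that the sets $S_i$, each enlarged by its neighbours in colour $i$, are pairwise disjoint. The $i$th bit of a vertex in $S_i$ can be chosen freely, and an attempt to separate two equal labels by flipping such a bit either succeeds or reveals a monochromatic triangle.

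We choose the sets one at a time. On $n$ vertices, keeping each enlarged set to size at most $n/t$ costs $O(t\log n)$ steps of ball growing, and avoiding the earlier sets costs $O(kn/t)$ more. For $t=\sqrt n$, both costs are $O(k2^{k/2})$.

\section{Proof}

Given a $k$-edge-colouring of $K_n$, let $G_i$ be the spanning subgraph consisting of the edges of colour~$i$. For a graph $G$, we write $|G|$ for its number of vertices, $d(u,v)$ for the distance between $u$ and $v$, and $N_G[S]$ for the set of vertices that lie in $S$ or have a neighbour in $S$. Since a closed walk of odd length contains an odd cycle, we have the following standard fact.

\begin{observation} \label{obs}
If both ends of an edge are at the same finite distance $d$ from some vertex, then the graph has an odd cycle of length at most $2d+1$.
\end{observation}

\subsection{The Erd\H os--Graham problem}

We begin with the strengthened labelling argument.

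\begin{lemma} \label{lem:label}
Consider a $k$-edge-colouring of $K_n$ with no monochromatic triangle. Suppose that $S_1,\dots,S_k$ are vertex sets such that each $G_i-S_i$ is bipartite and the sets $T_i=N_{G_i}[S_i]$ are pairwise disjoint. Then $n\leq 2^k$.
\end{lemma}

\begin{proof}
Label the vertices by elements of $\{0,1\}^k$ so that, for every $j$, the $j$th bit properly colours $G_j-S_j$. Subject to this, use as many distinct labels as possible. If the ends of an edge of colour $j$ agree in the $j$th bit, then one of them lies in $S_j$, and so both lie in $T_j$.

Suppose that two vertices $u$ and $v$ have the same label, and let $i$ be the colour of $uv$. Then $u,v\in T_i$, and we may assume that $u\in S_i$. Flipping the $i$th bit of $u$ gives another valid labelling, in which $v$ still carries the old label. By maximality, the new label of $u$ already belongs to a third vertex $w$. For each $j\neq i$, the vertices $u,v,w$ agree in the $j$th bit and $u,v\notin T_j$, so neither $uw$ nor $vw$ has colour $j$. Thus $uvw$ is a triangle of colour $i$, a contradiction. Hence all $n$ labels are distinct.
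\end{proof}

The next lemma is the usual ball-growing argument (compare \cite[Lemma 2.1]{GH}), modified to avoid a prescribed set.

\begin{lemma} \label{lem:balls}
Let $m,t\geq 1$ be real numbers, let $G$ be a graph with $|G|\leq 2^m$, and let $F\subseteq V(G)$. If $G$ has no odd cycle of length at most $6(|F|+tm)+3$, then there is a set $S\subseteq V(G)$ such that $G-S$ is bipartite, $N_G[S]\cap F=\emptyset$ and $|N_G[S]|\leq |G|/t$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, the case $|G|=0$ being trivial. Fix a vertex $x$ and let $B_\rho$ be the set of vertices within distance $\rho$ of $x$. Consider the disjoint, possibly empty, shells
\[
A_\rho=B_{\rho+3}\setminus B_\rho, \qquad \rho=0,3,6,\dots.
\]
At most $|F|$ of them meet $F$. At most $tm$ of them satisfy $|A_\rho|>|B_\rho|/t$, since each such shell multiplies the size of the ball by more than $1+1/t\geq 2^{1/t}$. So there is some $\rho\leq 3(|F|+tm)$ with
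\[
A_\rho\cap F=\emptyset \qquad\text{and}\qquad |A_\rho|\leq |B_\rho|/t.
\]
By Observation \ref{obs}, the parity of the distance from $x$ properly colours $G[B_{\rho+1}]$.

Apply the induction hypothesis to $G'=G-B_{\rho+2}$ and $F\setminus B_{\rho+2}$ to obtain a set $S'$, and add to it the middle layer of the shell:
\[
S=S'\cup (B_{\rho+2}\setminus B_{\rho+1}).
\]
Then $G-S$ consists of the bipartite graphs $G[B_{\rho+1}]$ and $G'-S'$, with no edges between them. All neighbours of the middle layer lie in $A_\rho$, as do all neighbours of $S'$ outside $G'$. Hence $N_G[S]\subseteq N_{G'}[S']\cup A_\rho$. This set avoids $F$ and has size at most $|G'|/t+|B_\rho|/t\leq |G|/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=2^k+1$, and suppose that some $k$-edge-colouring of $K_n$ has no monochromatic odd cycle of length at most $12k\sqrt n+3$. For $i=1,\dots,k$ in turn, apply Lemma~\ref{lem:balls} to $G_i$ with $m=k+1$, $t=\sqrt n$ and $F=T_1\cup\dots\cup T_{i-1}$. Call the resulting set $S_i$, and put $T_i=N_{G_i}[S_i]$, so that $|T_i|\leq\sqrt n$. The lemma applies at every step because
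\[
|F|+tm\leq (k-1)\sqrt n+(k+1)\sqrt n=2k\sqrt n.
\]
The sets $T_i$ are pairwise disjoint and there is no monochromatic triangle, so Lemma \ref{lem:label} gives $n\leq 2^k$, a contradiction.
\end{proof}

\subsection{Larger complete graphs}

The proof of Theorem \ref{thm:general} is independent of the two lemmas above. From \cite{JY}, and ultimately from Lov\'asz \cite{Lovasz}, it keeps the idea of multiplying together one semidefinite certificate for each colour. The only result we quote is the Schur product theorem \cite[Theorem 7.5.3]{HJ}: the entrywise product of positive semidefinite matrices is positive semidefinite.

Our certificate is an approximate strict vector colouring in the sense of \cite{KMS}. Vectors whose signs alternate with distance have been used before to colour graphs of large girth; see Banks and Trevisan \cite{BT}. Here we normalise their inner products by a Cauchy matrix, which makes the values on all edges almost equal.

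\begin{lemma} \label{lem:matrix}
Let $G$ be a graph on $[n]$ with no odd cycle of length less than $g$, and let $\tau>0$. There is a positive semidefinite $n\times n$ matrix $M$, with all diagonal entries equal to $\cosh\tau$, such that every edge $uv$ satisfies
\[
0\leq 1+M_{uv}\leq (1+\cosh\tau)\,ne^{-\tau(g-1)}.
\]
\end{lemma}

\begin{proof}
Let $q=e^{-\tau}$. Define $f_v\in\mathbb{R}^n$ by $f_v(x)=(-q)^{d(v,x)}$, read as $0$ if $d(v,x)=\infty$. Put $s_v=\|f_v\|^2\geq 1$ and
\[
M_{uv}=(q+q^{-1})\,\frac{f_u\cdot f_v}{s_u+s_v}.
\]
The diagonal entries equal $\cosh\tau$. The classical argument for Cauchy matrices shows that $M$ is positive semidefinite: for every $z\in\mathbb{R}^n$,
\[
\sum_{u,v}z_uz_v\,\frac{f_u\cdot f_v}{s_u+s_v}=\int_0^\infty\Big\|\sum_v z_ve^{-s_vy}f_v\Big\|^2\,dy\geq 0.
\]
Now let $uv$ be an edge. We have
\[
(s_u+s_v)(1+M_{uv})=\sum_x\big(f_u(x)+qf_v(x)\big)\big(f_u(x)+q^{-1}f_v(x)\big).
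\]
The term indexed by $x$ vanishes if $d(u,x)$ and $d(v,x)$ differ by one or are both infinite. Otherwise they have a common finite value $d$, and the term equals $2(1+\cosh\tau)q^{2d}$, where $2d\geq g-1$ by Observation \ref{obs}. Summing over $x$ and dividing by $s_u+s_v\geq 2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $g$ be the length of a shortest monochromatic odd cycle, which exists as $n>2^k$. If $k=1$ then $g=3$, so assume that $k\geq 2$. Let $M^{(i)}$ be the matrix given by Lemma~\ref{lem:matrix} for $G_i$ with $\tau=\sqrt{\delta/k}$, and put
\[
a=1+\cosh\tau=2\cosh^2(\tau/2)\leq 2e^{\tau^2/4}.
\]
Then
\[
n^2\leq\sum_{u,v}\prod_{i=1}^k\big(1+M^{(i)}_{uv}\big)\leq na^k+n^3a^ke^{-\tau(g-1)}.
\]
For the first inequality, expand the product. The constant term contributes $n^2$. By the Schur product theorem, every other term contributes the sum of the entries of a positive semidefinite matrix, which is nonnegative. For the second, positive semidefiniteness gives $|M^{(i)}_{uv}|\leq\cosh\tau$, so every factor has absolute value at most $a$. When $u\neq v$, the factor corresponding to the colour of $uv$ has absolute value at most $ane^{-\tau(g-1)}$.

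Dividing by $2^kn$ and using $0<\delta\leq 1$, we obtain
\[
e^{\delta/2}\leq 1+\delta\leq e^{\delta/4}\big(1+n^2e^{-\tau(g-1)}\big),
\]
and hence $n^2e^{-\tau(g-1)}\geq\delta/4$. Since $n\leq 2^{k+1}$ and $\delta\geq 2^{-k}$, it follows that
\[
e^{\tau(g-1)}\leq 4n^2/\delta\leq 2^{3k+4}\leq 2^{5k}\leq e^{7k/2}.
\]
Therefore $g\leq 1+\frac72k^{3/2}\delta^{-1/2}\leq 4k^{3/2}\delta^{-1/2}$.
\end{proof}

\section{Concluding remarks}

Luo and Xu \cite{LX} showed that, for $r\geq 2$ and $n=r^k+1$, any $k$-edge-colouring of $K_n$ has a monochromatic subgraph of diameter $O(k^{3/2}r^{k/2}\log r)$ that is not $r$-colourable. The proof of Theorem \ref{thm:main} covers this setting as well, once ``bipartite'' is replaced by ``$r$-colourable''.

In Lemma \ref{lem:label}, take labels in $[r]^k$. If $u\in S_i$ and $v$ share a label and are joined in colour $i$, then maximality gives $r-1$ further vertices whose labels differ from theirs only in coordinate $i$. As before, these vertices are joined to $u$ and $v$ in colour $i$. They therefore lie in $T_i$, and so are also joined to each other in colour $i$. This produces a monochromatic $K_{r+1}$ in place of the triangle. In Lemma \ref{lem:balls}, replace the hypothesis on odd cycles by the assumption that all balls of radius at most $3(|F|+tm)+1$ induce $r$-colourable graphs. This property passes to subgraphs, so the induction is unchanged.

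Taking $m=(k+1)\log_2r$ and $t=\sqrt{n/\log_2r}$, we find that some $G_i$ has a ball of radius at most $6k\sqrt{n\log_2r}+1$ that is not $r$-colourable. This improves the bound on the diameter to $O(kr^{k/2}\sqrt{\log r})$.

\end{document}
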